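\documentclass{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\def\F{\mathbb{F}}
\def\dist{\operatorname{dist}}

\title{Folded Fillings in Random Clique Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Babson proved that between the edge probabilities $n^{\epsilon-\frac12}$ and $n^{-\epsilon-\frac13}$ a random clique complex has aas a nontrivial hyperbolic fundamental group. This note gives a short proof which needs no classification of sparse complexes. Each contractible loop is filled by a smallest simply connected complex rather than by a disk. Such a filling is immersed, so it inherits the sparsity of the random graph, and a parity count shows that it is collapsible.
\end{abstract}
\maketitle

\section{Introduction}
Let $K(n,p)$ be the random simplicial complex on $[n]=\{1,\ldots,n\}$ in which pairs are edges independently with probability $p$ and every $3$-cycle bounds a triangle. An event holds aas if its probability tends to one as $n\to\infty$.

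\begin{theorem}[Babson \cite{B}]\label{main}
If $\epsilon>0$ and $n^{\epsilon-\frac12}\leq p_n\leq n^{-\epsilon-\frac13}$, then aas $\pi_1(K(n,p_n))$ is a nontrivial hyperbolic group.
\end{theorem}

The proof in \cite{B} adapts that of Babson, Hoffman and Kahle \cite{BHK} for Linial--Meshulam complexes. It first shows that a connected $2$-complex whose subcomplexes all have fewer than three edges per vertex is homotopy equivalent to a wedge of circles, spheres and projective planes. It then derives a uniform isoperimetric inequality, and finally applies Gromov's local to global principle \cite{G}. Costa, Farber and Horak \cite{CFH} and Costa and Farber \cite{CF} gave other proofs, which pass through the same three stages and base the first on an analysis of minimal $2$-cycles. The deterministic core of the theorem is the following statement \cite[Lemma 3.10]{B}.

\begin{theorem}\label{iso}
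For each $0<d<3$ there are $B$ and $m$ with the following property. Let $X$ be a finite simplicial $2$-complex in which every set $V$ of at most $m$ vertices spans at most $d|V|$ edges. Then every contractible loop of length $r$ in $X$ has area at most $2Br$.
\end{theorem}

For a disk whose own graph is this sparse, such a bound is just Euler's formula. The difficulty is that a disk mapping to $X$ need not be sparse. Here planarity is given up so that the disk can be folded to an immersion, and immersions do preserve sparsity. The resulting Theorem \ref{fill} replaces the classification. One cutting lemma, used twice, then replaces both of the other stages. Beyond elementary topology, the only results quoted are van Kampen's lemma and the fact that a linear isoperimetric inequality implies hyperbolicity.

Several ingredients are borrowed. Folding is due to Stallings \cite{S}, and the use of Euler characteristics of immersed complexes is in the spirit of Wise \cite{W}. The quantity $L$, the device of sorting cells by multiplicity, and the rooted hexagon come from \cite{BHK} and \cite{B}. The degree count in Lemma \ref{parity} is related to \cite[Lemma 5.1]{CFH}. Lemma \ref{chord} is a form of Besicovitch's inequality, and Lemma \ref{cut} adapts an argument of Bowditch \cite{Bo}.

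The hypothesis of Theorem \ref{iso} passes to subcomplexes, so the argument also gives the uniform bound for all subcomplexes in \cite[Theorem 4.2]{CFH}. The wedge decomposition is neither used nor reproved.

\section{Definitions and minimal fillings}
A \emph{complex} is a finite graph, with multiple edges allowed but no loop edges, together with triangles attached along $3$-cycles. The letter $X$ always denotes a simplicial one. Write $f^iZ$ for the number of $i$-cells of $Z$ and $|Z|$ for the total number of cells. The \emph{degree} of an edge is the number of triangles containing it. Put $LZ=\sum_e(2-\deg e)=2f^1Z-3f^2Z$, so that
\begin{equation}\label{euler}
3f^0Z-f^1Z=3\chi Z+LZ.
\end{equation}
A \emph{collapse} removes an edge of degree one along with its triangle, and preserves the homotopy type. A map $Z\to X$ is \emph{combinatorial} if it takes each closed cell homeomorphically onto a simplex.

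A \emph{loop} is a closed edge path. A \emph{diagram} for a loop $\gamma$ in $X$ is a contractible complex in the plane with a combinatorial map to $X$ taking its boundary walk to $\gamma$. Van Kampen's lemma (see \cite{Br}) says that every contractible loop has a diagram, and that the least number of triangles in one equals the least number of pushes across triangles needed to contract the loop, backtracks being inserted and removed for free. This number is the \emph{area} $A(\gamma)$. If $X$ is connected and area is bounded by a constant times length, then $\pi_1X$ is hyperbolic \cite[III.H.2.9]{BH}.

\begin{definition}
Let $w\geq0$ and suppose that the elements of $[w]$, called roots, are vertices of $X$. Call $X$ $(d,m,w)$-sparse if every set $V$ of at most $m$ vertices spans at most $d\,|V\setminus[w]|$ edges.
\end{definition}

\begin{definition}
A filling of a loop $\gamma$ in $X$ is a simply connected complex $Z$ with a combinatorial map $\phi:Z\to X$ and a loop $\tilde\gamma$ in $Z$ such that $\phi\tilde\gamma=\gamma$. It is minimal if $|Z|$ is least among all fillings of $\gamma$.
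\end{definition}

Every diagram is a filling, but a filling need not be planar.

\begin{theorem}\label{fill}
Let $0<d<3$ and let $X$ be $(d,m,w)$-sparse. If $Z$ is a minimal filling of a loop in $X$ and $|Z|\leq m$, then
\begin{enumerate}
\item[(a)] every subcomplex $Y\subseteq Z$ has $f^1Y\leq d\,(f^0Y-|Y\cap\phi^{-1}[w]|)$;
\item[(b)] $Z$ collapses to a tree, and so $3f^0Z-f^1Z=3+LZ$;
\item[(c)] every edge of $Z$ not on $\tilde\gamma$ has degree at least two.
\end{enumerate}
\end{theorem}

The proof uses one lemma. Call a complex \emph{acyclic} if it has the $\F_2$ homology of a point.

\begin{lemma}\label{parity}
Let $Y$ be an acyclic complex without multiple edges in which every nonempty subcomplex has $f^1<3f^0$. Then $Y$ collapses to a tree.
\end{lemma}
\begin{proof}
Collapses preserve the hypotheses, and an acyclic graph is a tree. So it is enough to rule out that $Y$ has a triangle but no edge of degree one.

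Suppose that it does. Since every $1$-cycle bounds, the edges of degree zero are bridges, and deleting them leaves acyclic components. Let $W$ be a component containing a triangle. All of its edges have degree at least two and $\chi W=1$, so \eqref{euler} gives
$$\sum_{e\in W}(\deg e-2)=3-(3f^0W-f^1W)\leq2.$$
Hence at most two edges of $W$ have odd degree. These edges form the mod $2$ boundary of the sum of all triangles of $W$, so they form a $1$-cycle. A nonzero $1$-cycle in a simple graph has at least three edges, so this boundary is zero. Thus $H_2(W;\F_2)\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fill}]
Suppose that two distinct edges $uv$ and $uv'$ of $Z$ have the same image, where $v=v'$ is allowed. Identify them, and identify $v$ with $v'$. The quotient is a complex and $\phi$ descends to a combinatorial map on it. Up to backtracks, each loop of the quotient is the image of a loop of $Z$: lift it edge by edge, and bridge any jump between $v$ and $v'$ by the two folded edges. So the quotient is simply connected and is a smaller filling, which is impossible. Therefore \emph{distinct edges of $Z$ with the same image are disjoint}. In particular $Z$ has no multiple edges.

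(a) For a vertex $x$ of $X$ let $\mu(x)$ be the number of its preimages in $Y$. By disjointness, an edge $xy$ of $X$ has at most $\min(\mu(x),\mu(y))$ preimages in $Y$. For $j\geq1$ the set $V_j=\{x:\mu(x)\geq j\}$ has at most $m$ elements. Writing $E(V)$ for the set of edges of $X$ spanned by $V$, we get
$$f^1Y\leq\sum_{xy}\min(\mu(x),\mu(y))=\sum_{j\geq1}|E(V_j)|
\leq d\sum_{j\geq1}|V_j\setminus[w]|=d\sum_{x\notin[w]}\mu(x).$$

(b) Since $H_1(Z;\F_2)=0$, there is a set of triangles whose boundaries form a basis for the mod $2$ cycles of the graph of $Z$. This graph and these triangles form an acyclic subcomplex $Y$. By (a) and Lemma \ref{parity}, $Y$ collapses to a tree. Thus $Y$ is also a filling, and $Y=Z$ by minimality. The formula is \eqref{euler} with $\chi Z=1$.

(c) Consider an edge not on $\tilde\gamma$. If it has degree one, collapse it. If it has degree zero then it is a bridge; delete it and keep the side containing $\tilde\gamma$. Either operation would give a smaller filling.
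\end{proof}

\section{Fundamental groups}
The first two lemmas cut a long loop into two shorter ones. They do not use sparsity.

\begin{lemma}\label{chord}
After a change of base point, a loop of length $r\geq15$ in a simply connected complex $Z$ can be written as $\alpha\beta$, where $\alpha$ and $\beta$ have length at least $r/5$ and the ends of $\alpha$ are joined by an embedded edge path $\kappa$ of length $k\leq\sqrt{f^2Z}$ (possibly $k=0$).
\end{lemma}
\begin{proof}
Divide the loop into consecutive edge paths $\gamma_1,\ldots,\gamma_4$ of length at least $\lfloor r/4\rfloor\geq r/5$. Let $k$ be the smaller of $\dist(\gamma_1,\gamma_3)$ and $\dist(\gamma_2,\gamma_4)$ in the graph of $Z$, and let $\kappa$ be a path realizing it. The ends of $\kappa$ divide the loop into two paths, each containing some $\gamma_i$. It remains to bound $k$.

Define $\rho:Z\to\mathbb R^2$ by $\rho(v)=(\dist(v,\gamma_1),\dist(v,\gamma_2))$ on vertices and affinely on cells. If $q\in(0,k)^2$, then $\rho\gamma_1,\ldots,\rho\gamma_4$ lie strictly to the left of, below, to the right of and above $q$ respectively. So the image of the loop winds once around $q$. The loop is contractible in $Z$, so $q\in\rho Z$. The image of each triangle lies in a unit square, and comparing areas gives $k^2\leq f^2Z$.
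\end{proof}

Put $g(r)=2r-r^{3/4}$. For integers $r,k\geq0$ we have $r\leq g(r)\leq2r$ and $g(r+k)\leq g(r)+2k$. Given $B\geq1$, call a contractible loop $\gamma$ of length $r$ in $X$ \emph{bad} if $A(\gamma)>Bg(r)$. A bad loop has $A(\gamma)>r\geq1$.

\begin{lemma}\label{cut}
Suppose that a bad loop $\gamma$ of length $r$ has a filling $Z$ with
$$2^{20}c^3\leq f^2Z\leq cr$$
for some $c>0$. Then Lemma \ref{chord} applies to $\tilde\gamma$, the loops $\phi(\alpha\kappa^{-1})$ and $\phi(\kappa\beta)$ are both shorter than $\gamma$, and at least one of them is bad.
\end{lemma}
\begin{proof}
With $t=f^2Z\geq1$ we have $r^3\geq t^3/c^3\geq2^{20}t^2$, that is, $r^{3/4}\geq32\sqrt t$. So $r\geq32$ and $k\leq r^{3/4}/32<r/5$, and both new loops are shorter than $\gamma$.

Let $a$ and $b$ be the lengths of $\alpha$ and $\beta$. By concavity,
$$a^{3/4}+b^{3/4}\geq\left((\tfrac15)^{3/4}+(\tfrac45)^{3/4}\right)r^{3/4}\geq\tfrac98r^{3/4}\geq r^{3/4}+4k.$$
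Contracting the two new loops contracts $\gamma$. So if neither were bad, then
$$A(\gamma)\leq Bg(a+k)+Bg(b+k)\leq B\left(2r+4k-a^{3/4}-b^{3/4}\right)\leq Bg(r),$$
and $\gamma$ would not be bad.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Take
$$C=\left\lceil\frac{10}{3-d}\right\rceil,\qquad N=2^{20}C^3,\qquad B=2^N,\qquad m=2^{22}(5B)^3,$$
and let $X$ be $(d,m,0)$-sparse. It suffices to show that $X$ has no bad loop, so suppose that it has one.

\smallskip\noindent\emph{Step 1: some bad loop has a filling with at most $m$ cells.}
Choose a bad loop $\gamma$ of least area $t$ and, subject to that, of least length $r$. Let $D$ be a diagram for it with $t$ triangles. Some triangle of $D$ has an edge on the boundary. Collapsing it leaves a diagram for a loop $\gamma'$ of length $r+1$. This loop has area less than $t$, so it is not bad, and
$$t\leq A(\gamma')+1\leq2B(r+1)+1\leq5Br.$$

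Suppose that $t\geq2^{20}(5B)^3$, and apply Lemma \ref{cut} with $Z=D$ and $c=5B$. Extend $\kappa$ to infinity outside $D$, through the two corners of the boundary walk at which $\alpha$ begins and ends. The resulting line cuts $D$ into diagrams for the two new loops, so both have area at most $t$. One of them is bad and both are shorter than $\gamma$, contrary to the choice of $\gamma$.

Hence $t<m/4$. Since $2f^1D=3t+r$ and $r<t$, we get
$$|D|=\chi D+2f^1D=1+3t+r\leq4t<m.$$

\smallskip\noindent\emph{Step 2: no bad loop has such a filling.}
Among all pairs consisting of a bad loop $\gamma$ and a filling $Z$ of it, choose one with $|Z|$ least and, subject to that, with the length $r$ of $\gamma$ least. Then $Z$ is a minimal filling, and $|Z|\leq m$ by Step 1, so Theorem \ref{fill} applies. By (c) only the edges on $\tilde\gamma$ can contribute positively to $LZ$, so $LZ\leq2r$. By (a) and (b),
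$$(3-d)f^0Z\leq3f^0Z-f^1Z=3+LZ\leq5r.$$
Since $f^1Z<3f^0Z$, it follows that
$$f^2Z=1-f^0Z+f^1Z\leq2f^0Z\leq Cr.$$
If $f^2Z\geq N$, then Lemma \ref{cut} with $c=C$ gives a shorter bad loop which is also filled by $Z$. This contradicts our choice, so $f^2Z<N$.

Now carry $\tilde\gamma$ along the collapse of $Z$ to a tree. At each collapse, push every traversal of the disappearing edge across the disappearing triangle. For a loop of length $\ell$ this takes at most $\ell$ pushes and leaves a loop of length at most $2\ell$. There are fewer than $N$ collapses, and a loop in a tree contracts by removing backtracks. Mapping this contraction to $X$ gives
$$A(\gamma)\leq(1+2+\cdots+2^{N-1})r<Br\leq Bg(r),$$
a contradiction.
\end{proof}

The remaining two lemmas correspond to Lemmas 3.7 and 3.9 of \cite{B}.

\begin{lemma}\label{hex}
Let $0<d<3$, let $m$ be as in the preceding proof, and let $X$ be $(d,m,3)$-sparse. Then no embedded $6$-cycle through the three roots is contractible in $X$.
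\end{lemma}
\begin{proof}
Suppose that such a cycle $\gamma$ is contractible. As $X$ is also $(d,m,0)$-sparse, Theorem \ref{iso} gives a diagram for $\gamma$ with at most $12B$ triangles, and hence with at most $36B+7\leq m$ cells. So Theorem \ref{fill} applies to a minimal filling $Z$ of $\gamma$.

The loop $\tilde\gamma$ is an embedded $6$-cycle which bounds mod $2$ in $Z$, so each of its edges has degree at least one. With (c) this gives $LZ\leq6$. Now (b) and (a) give
$$3(f^0Z-3)\leq f^1Z\leq d\,(f^0Z-3).$$
This is impossible because $f^0Z\geq6$ and $d<3$.
\end{proof}

\begin{lemma}\label{sparse}
If $d>0$ and $m$ are fixed and $p_n\leq n^{-1/d}$, then $K(n,p_n)$ is aas $(d,m,3)$-sparse.
\end{lemma}
\begin{proof}
Fix $0\leq j\leq m$ and put $s=\lfloor dj\rfloor+1$. There are $O(n^j)$ vertex sets with exactly $j$ elements outside $[3]$. Each spans $s$ or more edges with probability $O(p_n^s)$. Since $n^jp_n^s\leq n^{j-s/d}\to0$, aas none of them does.
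\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $d=(\frac13+\epsilon)^{-1}<3$ and take $m$ as above. By Lemma \ref{sparse}, $X=K(n,p_n)$ is aas $(d,m,3)$-sparse. Also aas any two vertices have a common neighbor, since this fails with probability at most
$$n^2(1-p_n^2)^{n-2}\leq n^2\exp\left(-(n-2)n^{2\epsilon-1}\right)\to0.$$
Assume both properties. Then $X$ is connected, and $\pi_1X$ is hyperbolic by Theorem \ref{iso}.

Choose common neighbors $x$, $y$ and $z$ of the pairs $\{1,2\}$, $\{2,3\}$ and $\{3,1\}$. By sparsity the roots span no edge and no vertex is adjacent to all three of them. So $x$, $y$ and $z$ are distinct and are not roots. The cycle $(1,x,2,y,3,z)$ is therefore embedded, and by Lemma \ref{hex} it is not contractible. Hence $\pi_1X$ is nontrivial.
\end{proof}

\section{Questions}
The constant $B$ found here is exponential in $(3-d)^{-3}$, because a loop is allowed to double in length at every collapse. The filling in Step 2, however, has only $O(r/(3-d))$ triangles.

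\smallskip\noindent{\bf Question:} Does Theorem \ref{iso} hold with $B=O(1/(3-d))$?

\end{document}
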